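\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\O{\mathscr{O}}
\def\P{\mathbb{P}}
\def\cb{\mathbb{C}}
\def\ep{\varepsilon}
\def\Bp{\mathbf{B}_+}
\def\sb{\mathbf{s}}
\DeclareMathOperator{\ord}{ord}

\title[Almost ampleness of the log cotangent bundle]{On the almost ampleness of the logarithmic cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Brotbek and Deng: on a smooth complex projective variety of dimension $n$, a sum of at least $n$ general hypersurfaces of large degree has almost ample logarithmic cotangent bundle. The proof allows the degrees to be chosen independently of each other, and lowers the degree bound from $(4n)^{n+2}$ to $n^{O(\log n)}$.
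\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a non-zero simple normal crossing divisor on a smooth projective variety $Y$. In dimension at least two the bundle $\Omega_Y(\log D)$ is not ample, because residues give it trivial quotients along the strata of $D$. The quotients supported on strata of positive dimension define subvarieties of $Y_1(D):=\P(\Omega_Y(\log D))$ which lie in the augmented base locus of $\O_{Y_1(D)}(1)$. Following Brotbek and Deng \cite{BDe18}, one calls $\Omega_Y(\log D)$ \emph{almost ample} when this locus contains nothing else. Their main theorem says that this is so when $D$ is a sum of $c\geqslant n=\dim Y$ general members of $|L^m|$, with $L$ very ample and $m\geqslant (4n)^{n+2}$. Our purpose is to prove it in a much simpler way, in the following stronger form.

\begin{thmx}\label{thm:A}
Let $L$ be a very ample line bundle on a smooth complex projective variety $Y$ of dimension $n\geqslant 1$. Let $c\geqslant n$ and let
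\[m_1,\dots,m_c\geqslant 2n^4(n+2)!\]
be integers. If $H_i\in|L^{m_i}|$ are general and $D=\sum_{i=1}^cH_i$, then $\Omega_Y(\log D)$ is almost ample.
\end{thmx}

The bound is smaller than $(4n)^{n+2}$. We shall check that it also covers all the multidegrees allowed in \cite[Theorem 3.1 and Corollary 3.2]{BDe18}, and we recover the hyperbolicity statement made there (Corollary \ref{cor:hyp}). The hypothesis $c\geqslant n$ is necessary for $Y=\P^n$, by \cite[Proposition 4.1]{BDe18}. Changing one explicit formula in the proof gives a quasi-polynomial bound.

\begin{thmx}\label{thm:B}
The conclusion of Theorem \ref{thm:A} also holds when $m_1,\dots,m_c\geqslant 16\,n^{(13+\log_2n)/2}$.
\end{thmx}

The first example of this kind of positivity, six general lines in $\P^2$, goes back to Noguchi \cite{Nog86}. It was extended to hyperplane arrangements by Darondeau and Rousseau \cite{DR24}, and by D\'erand \cite{Der24}, who obtains almost ampleness for $4n-2$ general hyperplanes in $\P^n$. These arguments are specific to hyperplanes. For the general theorem we know of no proof other than the original one. That proof adapts the approach of Brotbek and Darondeau \cite{BDa18} to Debarre's conjecture on ample cotangent bundles, a conjecture proved independently by Xie \cite{Xie18}. It requires a resolution algorithm for the residue loci which works in families, an auxiliary embedding of the pair, a stratification of $Y$, a codimension estimate of Benoist \cite{Ben11}, and Deng's effective form \cite{Den20} of Nakamaye's theorem on the universal complete intersection.

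We use none of these tools, but we do keep three ideas from \cite{BDe18} and its predecessors \cite{Bro16,BDa18,Xie18}. The theorem is deduced from one example by means of an open property. The example is a deformation of a Fermat type equation, whose differential keeps the same shape. Its positivity is tested on curves.

\medskip
Let us describe the two new steps. The first is the choice of the open property. We treat the components of $D$ separately, and ask that $\O(1,\dots,1)$ be ample on the fibre product
\[W=\P\big(\Omega_Y(\log H_1)\big)\times_Y\dots\times_Y\P\big(\Omega_Y(\log H_n)\big).\]
Residues do not prevent this, since all $n$ of them are defined together only on the finite set $H_1\cap\dots\cap H_n$. No blow-up is therefore needed, and almost ampleness follows by multiplying symmetric differentials. Moreover $W$ is cut out in a fixed variety by equations which are linear in the equations of the $H_i$, so that the example is allowed to be singular. (In the compact case, several tangent directions are used at once in Etesse's work on Schur powers \cite{Ete19}.)

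The second step replaces the universal complete intersection by polynomials in one variable. Take sections $x_0,\dots,x_n$ of $L$ without common zero, and set
\[\varphi_k=\sum_{j<k}(x_j/x_k)^{k-j},\qquad 1\leqslant k\leqslant n.\]
The degree of any curve in $Y$ is bounded by a constant times the sum of the degrees of the $\varphi_k$ on it. As $k$-th equation we take a polynomial in $\varphi_k^r$, with $r$ large and with coefficients of small degree. On a curve in $W$, this forces the $k$-th tautological bundle to have degree at least $r\deg\varphi_k$, up to an error independent of $r$, and it remains to sum over $k$. Both estimates come from Gauss's lemma, in the form of the classical bound for the height of a root of a polynomial. The same property of heights is applied to a pencil, for a different purpose, by Guo, Hou and Xie \cite[\S2.1]{GHX26}.

\medskip
Section \ref{se:geometry} introduces the open property and shows that it implies almost ampleness. Section \ref{se:main} constructs the example and proves Theorem \ref{thm:A}. Section \ref{se:bound}, on which nothing else depends, proves Theorem \ref{thm:B}.

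\section{The geometry of the fibre product}\label{se:geometry}

\subsection{Conventions}
Throughout, $Y$ is a smooth complex projective variety of dimension $n\geqslant1$ and $L$ is a very ample line bundle on it. Pull-backs of $L$ are again denoted by $L$. For a vector bundle $V$ on $Y$, a point of $\P(V)$ above $y$ is the class $[\xi]$ of a non-zero linear form on the fibre $V_y$. The augmented base locus of a line bundle $N$ is $\Bp(N)=\bigcap_{q\geqslant1}\mathbf{B}(N^q\otimes A^{-1})$, where $\mathbf B$ is the stable base locus and $A$ is any ample line bundle. It is a proper subset exactly when $N$ is big.

A \emph{curve in} a projective scheme $X$ is a morphism $C\to X$ from a smooth connected projective curve, and $N\cdot C$ is the degree of the pull-back of $N$. We use two standard facts on ampleness.
\begin{itemize}
\item On a projective scheme, the tensor product of a nef line bundle and an ample one is ample \cite[Corollary 1.4.10]{Laz04}.
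\item Given a proper morphism $\mathscr X\to T$, not necessarily flat, and a line bundle on $\mathscr X$, the points of $T$ over which this bundle is ample form a Zariski open set \cite[Theorem 1.2.17]{Laz04}.
\end{itemize}

\subsection{Residues and almost ampleness}
Let $H_1,\dots,H_c$ be smooth divisors whose sum $D$ has simple normal crossings. For a non-empty $I\subset\{1,\dots,c\}$, put $H_I=\bigcap_{i\in I}H_i$. The residues along the $H_i$, $i\in I$, give a surjection $\Omega_Y(\log D)|_{H_I}\to\O_{H_I}^{\oplus I}$, and hence a subvariety
\[\tilde D_I=\P(\O_{H_I}^{\oplus I})=H_I\times\P^{\#I-1}\subset Y_1(D).\]
To describe it above a point $y$, let $J=\{i\mid y\in H_i\}$. Complete local equations $z_i$ of the $H_i$, $i\in J$, to a coordinate system by functions $w_1,\dots,w_{n-\#J}$. The forms $dz_i/z_i$ and $dw_\ell$ are a frame of $\Omega_Y(\log D)$. A point $[\xi]$ above $y$ lies in $\tilde D_I$ if and only if $I\subset J$ and $\xi$ kills all the $dw_\ell$ and all the $dz_i/z_i$ with $i\in J\setminus I$.

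\begin{dfn}[\cite{BDe18}]
The bundle $\Omega_Y(\log D)$ is \emph{almost ample} if $\O_{Y_1(D)}(1)$ is big and
\begin{equation}\label{eq:almost}
\Bp\big(\O_{Y_1(D)}(1)\big)=\bigcup_{0<\#I<n}\tilde D_I.
\end{equation}
\end{dfn}

\begin{dfn}
Vector bundles $V_1,\dots,V_n$ on $Y$ are \emph{jointly ample} if the tensor product $\O(1,\dots,1)$ of their tautological bundles is ample on $\P(V_1)\times_Y\dots\times_Y\P(V_n)$.
\end{dfn}

\begin{proposition}\label{prop:criterion}
Suppose that $c\geqslant n$ and that, for every $S\subset\{1,\dots,c\}$ with $\#S=n$, the bundles $\Omega_Y(\log H_i)$, $i\in S$, are jointly ample. Then $\Omega_Y(\log D)$ is almost ample.
\end{proposition}

\begin{proof}
It is enough to prove \eqref{eq:almost}, which implies bigness. Fix $a$ such that $A=\O_{Y_1(D)}(1)\otimes L^a$ is ample. If $0<\#I<n$, then $\tilde D_I$ is covered by the subvarieties $H_I\times\{\mathrm{pt}\}$. These have pure positive dimension and $\O_{Y_1(D)}(1)$ is trivial on them. Every section of a positive power of $\O_{Y_1(D)}(q)\otimes A^{-1}$ therefore vanishes on them, which gives one inclusion.

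Conversely, let $[\xi]$ be a point above $y$ outside the right-hand side of \eqref{eq:almost}, and let $\xi_i$ be the composition
\[\Omega_Y(\log H_i)_y\longrightarrow\Omega_Y(\log D)_y\stackrel{\xi}{\longrightarrow}\cb.\]
There is a set $S$ of $n$ indices such that $\xi_i\neq0$ for all $i\in S$. Indeed, if some $\xi(dw_\ell)$ is non-zero, any $S$ will do. Otherwise take $S=\{i\in J\mid\xi(dz_i/z_i)\neq0\}$. This set is non-empty and $[\xi]\in\tilde D_S$, so that $n\leqslant\#S\leqslant\#J\leqslant n$.

By joint ampleness, for large $q$ the bundle $\O(q,\dots,q)\otimes L^{-a}$ has a section
\[\sigma\in H^0\Big(Y,\bigotimes_{i\in S}\operatorname{Sym}^q\Omega_Y(\log H_i)\otimes L^{-a}\Big)\]
which does not vanish at the point $([\xi_i])_{i\in S}$. Multiplication of symmetric differentials sends $\sigma$ to an element of
\[H^0\big(Y,\operatorname{Sym}^{nq}\Omega_Y(\log D)\otimes L^{-a}\big)=H^0\big(Y_1(D),\O_{Y_1(D)}(nq+1)\otimes A^{-1}\big)\]
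whose value at $\xi$ is $\sigma((\xi_i)_{i\in S})\neq0$. Thus $[\xi]\notin\Bp(\O_{Y_1(D)}(1))$.
\end{proof}

\subsection{Families of hypersurfaces}
The bundles $\Omega_Y(\log H)$, for $H\in|L^m|$ smooth, are all quotients of one bundle, the Atiyah extension of $L$. We recall the construction.

\begin{lem}\label{lem:E}
There are a vector bundle $E$ of rank $n+1$ on $Y$ and linear maps $d:H^0(Y,L^m)\to H^0(Y,E\otimes L^m)$, $m\geqslant0$, which satisfy the Leibniz rule and have the following properties.
\begin{enumerate}
\item[(i)] Let $\ep\geqslant1$ and let $g\in H^0(Y,L^k)$, $k\geqslant 0$, be non-zero at $y$. Then the sections $d(ag)$, $a\in H^0(Y,L^\ep)$, span the fibre of $E\otimes L^{\ep+k}$ at $y$. In particular $E\otimes L$ is globally generated.
\item[(ii)] If $s\in H^0(Y,L^m)$, $m\geqslant 1$, defines a smooth divisor $H$, there is an exact sequence of vector bundles
\[0\longrightarrow L^{-m}\stackrel{ds}{\longrightarrow}E\longrightarrow\Omega_Y(\log H)\longrightarrow0.\]
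\end{enumerate}
\end{lem}

\begin{proof}
Sections of $L^m$ are the functions homogeneous of degree $m$ on the complement of the zero section in $L^{-1}$. Let $E$ be the sheaf on $Y$ of $\cb^*$-invariant $1$-forms on this complement, and let $d$ be the exterior derivative. In a local trivialization with fibre coordinate $t$,
\[E=\O_Y\frac{dt}{t}\oplus\Omega_Y,\qquad d(ft^m)=\Big(mf\frac{dt}{t}+df\Big)t^m.\]
For $m\geqslant1$, the value of $d(ft^m)$ at $y$ thus amounts to the $1$-jet of $f$ at $y$. As $L^\ep$ is very ample, the $1$-jet of $a$ at $y$ can be prescribed, hence so can that of $ag$. This proves (i).

In (ii), write $s=ft^m$ locally. Since $H$ is smooth, $ds$ vanishes nowhere. Let $\theta=t\,\partial/\partial t$ be the Euler vector field, and consider the globally defined map
\[\omega\longmapsto\omega-\frac{\omega(\theta)}{m}\,\frac{ds}{s}\]
on $E$. It is the identity on $\Omega_Y$ and sends $dt/t$ to $-df/(mf)$, so its image is $\Omega_Y(\log H)$. It kills $ds$, and exactness follows by comparing ranks.
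\end{proof}

For an arbitrary $s\in H^0(Y,L^m)$, view $ds$ as a section of $\O_{\P(E)}(1)\otimes L^m$ and let $Z(s)\subset\P(E)$ be its zero scheme. For a tuple $\sb=(s_1,\dots,s_n)$ put
\[W(\sb)=Z(s_1)\times_Y\dots\times_YZ(s_n)\ \subset\ P:=\P(E)\times_Y\dots\times_Y\P(E),\]
and let $M=\O_P(1,\dots,1)$.

\begin{cor}\label{cor:open}
Let $m_1,\dots,m_n\geqslant 1$. Suppose that $M$ is ample on $W(\sb)$ for one $\sb$ in $T=\prod_{k=1}^nH^0(Y,L^{m_k})$. Then for general $H_k\in|L^{m_k}|$ the bundles $\Omega_Y(\log H_k)$ are jointly ample.
\end{cor}

\begin{proof}
Since $d$ is linear, the $W(\sb)$ are the fibres of a closed subscheme of $T\times P$, which is proper over $T$. So $M$ is ample on $W(\sb)$ for general $\sb$. For general $\sb$ the divisors $H_k=(s_k=0)$ are also smooth, and Lemma \ref{lem:E}(ii) identifies $Z(s_k)$ with $\P(\Omega_Y(\log H_k))$, together with their tautological bundles.
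\end{proof}

\section{Proof of the main results}\label{se:main}

\subsection{The main technical result}
Theorem \ref{thm:A} is a consequence of the following statement.

\begin{thm}\label{thm:technical}
Let $m_1,\dots,m_n\geqslant2n^4(n+2)!$. For general $H_k\in|L^{m_k}|$, the bundles $\Omega_Y(\log H_1),\dots,\Omega_Y(\log H_n)$ are jointly ample.
\end{thm}

\begin{proof}[Theorem \ref{thm:technical} $\Rightarrow$ Theorem \ref{thm:A}]
For general $H_1,\dots,H_c$, the divisor $D$ has simple normal crossings by Bertini's theorem, and Theorem \ref{thm:technical} applies to each of the finitely many subfamilies of $n$ hypersurfaces. Now use Proposition \ref{prop:criterion}.
\end{proof}

To see that Theorem \ref{thm:A} contains the almost ampleness theorems of \cite{BDe18}, note that
\[2n^4(n+2)!\leqslant4n^2(4n-1)^n<(4n)^{n+2}.\]
The first inequality reads $n^2(n+2)!\leqslant2(4n-1)^n$, which holds for $n=1,2$. For $n\geqslant2$, passing from $n$ to $n+1$ multiplies the left side by $(n+3)(1+\frac1n)^2$ and the right side by the larger number $(4n+3)(1+\frac4{4n-1})^n$. The degrees in \cite[Theorem 3.1]{BDe18} are of the form $\ep_i+(r+1)\delta_i$ with $\ep_i\geqslant1$, $\delta_i\geqslant4n-1$ and $r>4n^2(4n-1)^{n-1}$. Those in \cite[Corollary 3.2]{BDe18} are at least $2n(4n-1)^{n+1}$. All of them exceed $4n^2(4n-1)^n$.

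\subsection{Heights on curves}
Let $C$ be a smooth connected projective curve. The \emph{height} of a non-zero tuple $f=(f_0,\dots,f_k)$ of rational functions on $C$ is
\[h(f)=-\sum_{p\in C}\min_j\ord_pf_j,\]
and we set $h(0)=0$. For $f\neq0$ this is the degree of the pull-back of $\O(1)$ by $[f]:C\to\P^k$, so $h(f)\geqslant0$. If some $f_j$ is a non-zero constant, $h(f)$ is the degree of the smallest effective divisor bounding the poles of all the $f_j$. In particular $\deg z:=h(1,z)$ is the number of poles of $z$, and $\deg z^r=r\deg z$ for $r\geqslant1$.

The height does not change when $f$ is multiplied by a non-zero function. It is therefore defined for a tuple of sections of a line bundle $N$. If these are not all zero, it equals $\deg N$ minus the degree of their divisor of common zeros, and so is at most $\deg N$.

\begin{lem}\label{lem:root}
If $z\in\cb(C)$ is a root of a non-zero polynomial $F=\sum_jf_jX^j\in\cb(C)[X]$, then $\deg z\leqslant h(f)$.
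\end{lem}

\begin{proof}
Write $h(F)=h(f)$. By Gauss's lemma, the minimal order at $p$ of the coefficients of a polynomial is additive under products. Writing $F=(X-z)G$, we get $h(F)=\deg z+h(G)\geqslant\deg z$.
\end{proof}

\subsection{A system of pencils}
By a \emph{pencil of degree} $e\geqslant1$ we mean a pair $(u,v)$ of sections of $L^e$. Given a curve $C$ in $Y$, or in a scheme over $Y$, we write $h_C$ for the height of the pull-back to $C$ of a tuple of sections. Thus $h_C(u,v)$ is zero if $uv$ vanishes identically on $C$, and is the degree of the function $u/v$ on $C$ otherwise.

Choose $x_0,\dots,x_n\in H^0(Y,L)$ without common zero, and consider the pencils
\[u_k=\sum_{j=0}^{k-1}x_j^{k-j}x_k^j,\qquad v_k=x_k^k,\qquad 1\leqslant k\leqslant n.\]

\begin{proposition}\label{prop:pencils}
Every curve $C$ in $Y$ satisfies
\[L\cdot C\leqslant\frac{(n+1)!}{2}\sum_{k=1}^nh_C(u_k,v_k).\]
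\end{proposition}

\begin{proof}
Put $d_k=h_C(x_0,\dots,x_k)$, so that $d_0=0$ and $d_n=L\cdot C$. It suffices to show that
\begin{equation}\label{eq:recursion}
d_k\leqslant(k+1)d_{k-1}+h_C(u_k,v_k),
\end{equation}
for one can then divide by $(k+1)!$ and sum over $k$.

If $x_k$ vanishes identically on $C$, then $d_k=d_{k-1}$, and if $x_0,\dots,x_{k-1}$ all do, then $d_k=0$. Otherwise pick $a<k$ with $x_a\not\equiv0$ on $C$. Dividing by $x_a$, regard the $x_j$ as rational functions on $C$, with $x_a=1$. Let $\varphi=u_k/v_k\in\cb(C)$. Then $x_k$ is a root of
\[\varphi X^k-\sum_{j<k}x_j^{k-j}X^j,\]
and this polynomial is not zero, since its coefficient of $X^a$ is $-1$. The poles of $x_0,\dots,x_{k-1}$ are bounded by an effective divisor $\Delta$ of degree $d_{k-1}$. Those of the coefficients are then bounded by $k\Delta$ plus the polar divisor of $\varphi$. Lemma \ref{lem:root} gives $\deg x_k\leqslant kd_{k-1}+h_C(u_k,v_k)$. As $d_k\leqslant d_{k-1}+\deg x_k$, this proves \eqref{eq:recursion}.
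\end{proof}

\subsection{A Fermat type equation attached to a pencil}

\begin{proposition}\label{prop:fermat}
Let $(u,v)$ be a pencil of degree $e$, and let $m=\ep+2ner$ with integers $r\geqslant1$ and $1\leqslant\ep\leqslant2ne$. There is a section $s\in H^0(Y,L^m)$ such that every curve $C$ in $Z(s)$ satisfies
\begin{equation}\label{eq:fermat}
\O_{\P(E)}(1)\cdot C\geqslant r\,h_C(u,v)-2(n+1)e\,(L\cdot C).
\end{equation}
\end{proposition}

\begin{proof}
We take
\[s=\sum_{j=0}^{2n}a_jg_j,\qquad g_j=u^{rj}v^{r(2n-j)},\]
with $a_j\in H^0(Y,L^\ep)$ chosen as follows. Let $U\subset\P(E)$ be the open set where $uv\neq0$. By Lemma \ref{lem:E}(i), for each $j$ the linear system formed by the $d(ag_j)$ has no base point in $U$. Choose $a_0,\dots,a_{2n}$ in turn, so that $d(a_jg_j)$ does not vanish identically on any component of the common zero locus in $U$ of the preceding ones. Since $\dim\P(E)=2n$, the $2n+1$ sections $d(a_jg_j)$ have no common zero in $U$.

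By the Leibniz rule, $uv\,d(a_jg_j)=g_j\omega_j$, where
\[\omega_j=uv\,da_j+ra_j\big(jv\,du+(2n-j)u\,dv\big)\in H^0\big(\P(E),\O_{\P(E)}(1)\otimes L^{\ep+2e}\big).\]
Let $C$ be a curve in $Z(s)$. If $uv$ vanishes identically on $C$, then $h_C(u,v)=0$, and \eqref{eq:fermat} holds because $\O_{\P(E)}(1)\otimes L$ is globally generated. Otherwise $C$ meets $U$, so the $\omega_j$ are not all zero on $C$. The equation $ds=0$ gives
\[\sum_{j=0}^{2n}\omega_j\,(u/v)^{rj}=0\quad\text{on }C.\]
Lemma \ref{lem:root}, applied to $z=(u/v)^r$, now yields
\[r\,h_C(u,v)\leqslant h_C(\omega_0,\dots,\omega_{2n})\leqslant\O_{\P(E)}(1)\cdot C+(\ep+2e)(L\cdot C),\]
and $\ep+2e\leqslant2(n+1)e$.
\end{proof}

\subsection{End of the proof}
It remains to add up these inequalities. We keep the constants general for use in Section \ref{se:bound}.

\begin{thm}\label{thm:sum}
Let $(u_k,v_k)$, $1\leqslant k\leqslant n$, be pencils of degrees $e_k\leqslant e$, and let $K\geqslant1$ be such that $L\cdot C\leqslant K\sum_kh_C(u_k,v_k)$ for every curve $C$ in $Y$. If
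\begin{equation}\label{eq:bound}
m_1,\dots,m_n\geqslant4neK\big(n(n+1)e+1\big),
\end{equation}
then for general $H_k\in|L^{m_k}|$ the bundles $\Omega_Y(\log H_k)$ are jointly ample.
\end{thm}

\begin{proof}
Write $m_k=\ep_k+2ne_kr_k$ with $1\leqslant\ep_k\leqslant2ne_k$. Then
\[r_k\geqslant\frac{m_k}{2ne}-1\geqslant K\big(2n(n+1)e+1\big).\]
Let $s_k\in H^0(Y,L^{m_k})$ be given by Proposition \ref{prop:fermat} for the $k$-th pencil. A curve $C$ in $W(\sb)$ projects to a curve in each $Z(s_k)$, and these all lie over the same curve in $Y$. Summing \eqref{eq:fermat}, we find
\[M\cdot C\geqslant\sum_{k=1}^nr_k\,h_C(u_k,v_k)-2n(n+1)e\,(L\cdot C)\geqslant L\cdot C.\]
So $M\otimes L^{-1}$ is nef on $W(\sb)$. Since $E\otimes L$ is globally generated, $P$ embeds in $Y\times\P(H^0(Y,E\otimes L))^n$, and $M\otimes L^{n+1}$ is the restriction of the ample bundle $L\boxtimes\O(1,\dots,1)$. Hence
\[M^{n+2}=(M\otimes L^{-1})^{n+1}\otimes(M\otimes L^{n+1})\]
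is ample on $W(\sb)$, and Corollary \ref{cor:open} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
By Proposition \ref{prop:pencils} we may take $e=n$ and $K=(n+1)!/2$ in Theorem \ref{thm:sum}. The bound \eqref{eq:bound} is then $2n^2(n+1)!\,(n^2(n+1)+1)\leqslant2n^4(n+2)!$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}. As in \cite{BDe18}, hyperbolicity follows from two classical theorems on entire curves.

\begin{cor}\label{cor:hyp}
For general $H_i$ as in Theorem \ref{thm:A}, the complement $Y\setminus D$ is hyperbolically embedded in $Y$.
\end{cor}

\begin{proof}
We may assume that the hypothesis of Proposition \ref{prop:criterion} holds. Put $H_\varnothing=Y$. By Green's theorem (\cite{Gre77}, \cite[\S3.6]{Kob98}), it suffices to show that no stratum $H_I\setminus\bigcup_{j\notin I}H_j$ receives a non-constant holomorphic map from $\cb$. This is clear if $\#I\geqslant n$. Otherwise let $Y'$ be a component of $H_I$, let $D'=\sum_{j\notin I}H_j|_{Y'}$, and let $S$ be any set of $n-\#I$ indices outside $I$. Residue and restriction give surjections
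\[\Omega_Y(\log H_i)|_{Y'}\to\O_{Y'}\quad(i\in I),\qquad\Omega_Y(\log H_j)|_{Y'}\to\Omega_{Y'}(\log H_j|_{Y'})\quad(j\in S).\]
They embed the fibre product attached to $(Y',S)$ in the one attached to $(Y,I\cup S)$, compatibly with $\O(1,\dots,1)$. By Proposition \ref{prop:criterion}, $\Omega_{Y'}(\log D')$ is almost ample, so $\Bp(\O_{Y'_1(D')}(1))$ lies over $D'$. On the other hand, the fundamental vanishing theorem says that the tangent lift of a non-constant holomorphic map $\cb\to Y'\setminus D'$ has its image in this locus (see \cite{DL01}, and \cite[Theorem 1.1]{Der24} for this formulation). No such map can therefore exist.
\end{proof}

\section{Improvement of the degree bound}\label{se:bound}

The factorial in Proposition \ref{prop:pencils} comes from adding the sections $x_k$ one at a time. Merging two blocks of nearly equal size at each step is more efficient. For real $k\geqslant1$ put $\kappa(k)=k^{(3+\log_2k)/2}$. This function is increasing, $\kappa(1)=1$, and $\kappa(k)=2k\,\kappa(k/2)$ for $k\geqslant2$.

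\begin{proposition}\label{prop:blocks}
Let $k\geqslant1$ and $x_0,\dots,x_k\in H^0(Y,L)$. There are $k$ pencils $(u_\ell,v_\ell)$, of degrees at most $2k-1$, such that every curve $C$ in $Y$ satisfies
\[h_C(x_0,\dots,x_k)\leqslant\kappa(k)\sum_{\ell=1}^kh_C(u_\ell,v_\ell).\]
\end{proposition}

\begin{proof}
For $k=1$ take the pencil $(x_0,x_1)$. Let $k\geqslant2$ and $a=\lfloor k/2\rfloor$, and for a curve $C$ put
\[b=h_C(x_0,\dots,x_a)+h_C(x_{a+1},\dots,x_k).\]
Apply induction to the two blocks, noting that a block with one element has height zero and needs no pencil. We obtain $a+(k-a-1)=k-1$ pencils such that $b\leqslant\kappa(k/2)\sum_{\ell<k}h_C(u_\ell,v_\ell)$ for every $C$. As last pencil we take
\[u=\sum_{i\leqslant a<j}x_i^{j-i-1}x_j^{2k-(j-i)},\qquad v=\sum_{i\leqslant a<j}x_i^{k+j-i-1}x_j^{k-(j-i)},\]
of degree $2k-1$. It suffices to prove that
\begin{equation}\label{eq:merge}
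h_C(x_0,\dots,x_k)\leqslant2kb+h_C(u,v).
\end{equation}

This is clear if one of the blocks vanishes identically on $C$. Otherwise let $i_0\leqslant a$ be the smallest and $j_0>a$ the largest index of a section which does not. On $C$, define the rational functions
\[z=x_{i_0}/x_{j_0},\qquad y_i=x_i/x_{i_0}\quad(i\leqslant a),\qquad y_j=x_j/x_{j_0}\quad(j>a).\]
The poles of $y_0,\dots,y_k$ are bounded by an effective divisor $\Delta$ of degree $b$. Dividing all the sections by $x_{j_0}$, we see that $h_C(x_0,\dots,x_k)\leqslant b+\deg z$.

In the formulas for $u$ and $v$, substitute $y_iX$ for $x_i$ when $i\leqslant a$, and $y_j$ for $x_j$ when $j>a$. We get polynomials $F,G\in\cb(C)[X]$ with $(u,v)=x_{j_0}^{2k-1}(F(z),G(z))$ on $C$, and the poles of their coefficients are bounded by $(2k-1)\Delta$. In each of them the pair $(i_0,j_0)$ contributes a power of $X$ with coefficient $1$. Any other pair $(i,j)$ contributing to that power has $j-i=j_0-i_0$, hence $i<i_0$ or $j>j_0$, and so contributes zero. (A zero exponent occurs only for $j-i\in\{1,k\}$, and then there is no other pair.) Thus $F$ and $G$ are non-zero. As $\deg F<k$ and $X^k$ divides $G$, they are linearly independent over $\cb(C)$.

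Let $(\alpha,\beta)=(G(z),-F(z))$, or $(\alpha,\beta)=(1,0)$ if $F(z)=G(z)=0$. In both cases $h(\alpha,\beta)=h_C(u,v)$, and $z$ is a root of the non-zero polynomial $\alpha F+\beta G$. Lemma \ref{lem:root} gives $\deg z\leqslant h_C(u,v)+(2k-1)b$, and \eqref{eq:merge} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:blocks} to sections $x_0,\dots,x_n$ without common zero. We may then take $e=2n-1$ and $K=\kappa(n)$ in Theorem \ref{thm:sum}, and the bound \eqref{eq:bound} becomes
\[4n(4n^4-3n^2+3n-1)\,\kappa(n)<16n^5\kappa(n)=16\,n^{(13+\log_2n)/2}.\]
We conclude by Proposition \ref{prop:criterion}, as for Theorem \ref{thm:A}.
\end{proof}

\end{document}
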